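\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\sr}{\hat{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Size-Ramsey numbers of graphs of maximum degree three]
{A nearly polynomial gap for size-Ramsey numbers of graphs of maximum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

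\begin{abstract}
  The \emph{size-Ramsey number} $\sr(H)$ of a graph $H$ is the least number of
  edges in a graph that contains a monochromatic copy of $H$ however its edges
  are $2$-coloured. R\"odl and Szemer\'edi conjectured that $\sr(H)\geq n^{1+\eps}$
  for some $n$-vertex graphs $H$ of maximum degree three. The best lower bound
  so far, due to Tikhomirov, is $n\exp(c\sqrt{\log n})$. We construct such
  graphs with $\sr(H)\geq n^{1+1/(15\log\log n)}$.
  The method also gives bounds of the right order in the exponent. For
  $\log\log n\leq q\leq\log n/\log\log n$, consider the $n$-vertex bipartite graphs of
  maximum degree at most three in which every cycle has $q$ consecutive vertices of
  degree two. We show that their largest size-Ramsey number is $n^{1+\Theta(1/q)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For graphs $G$ and $H$, we write $G\to H$ if, whenever the edges of $G$ are
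coloured red and blue, one of the two colour classes contains a copy of $H$.
Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} introduced the
\emph{size-Ramsey number}
\[
  \sr(H):=\min\{e(G)\colon G\to H\}.
\]
This paper is about how large $\sr(H)$ can be when $H$ has bounded degree.

Many sparse graphs have size-Ramsey number linear in their order.
Beck~\cite{Be83} proved this for paths, and Friedman and Pippenger~\cite{FP} for
trees of bounded degree. Clemens, Jenssen, Kohayakawa, Morrison, Mota, Reding and
Roberts~\cite{CJK} proved it for fixed powers of paths, and so for graphs of
bounded bandwidth. Their theorem was later extended to graphs of bounded degree
and bounded treewidth~\cite{BKM,KLWY}. Beck~\cite{Be90} had asked whether
bounded degree alone is enough. R\"odl and Szemer\'edi~\cite{RS} showed that it
is not, by constructing $n$-vertex graphs $H$ of maximum degree three with
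$\sr(H)=\Omega(n\log^{1/60}n)$. They believed that much more is true.

\begin{conj}[R\"odl and Szemer\'edi~\cite{RS}]\label{conj:RS}
  For every $\Delta\geq3$ there is $\eps>0$ such that, for all large $n$, the
  maximum of $\sr(H)$ over all $n$-vertex graphs $H$ of maximum degree at most
  $\Delta$ lies between $n^{1+\eps}$ and $n^{2-\eps}$.
\end{conj}

The upper bound was established by Kohayakawa, R\"odl, Schacht and
Szemer\'edi~\cite{KRSS} and has been improved several times. Dragani\'c and
Petrova~\cite{DP} obtained $n^{3/2+o(1)}$ for $\Delta=3$, and Campos, Dahia,
Marciano and Mota~\cite{CDMM} recently obtained $n^{2-2/\Delta+O(\Delta^{-2})}$
in general. The lower bound has moved only once, when Tikhomirov~\cite{Ti} found
graphs of maximum degree three with
\[
  \sr(H)\geq cn\exp\big(c\sqrt{\log n}\big).
\]
See Conlon's survey~\cite{Co} for a recent account. Our main result raises the
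factor $\exp(c\sqrt{\log n})$ to $\exp(c\log n/\log\log n)$. This does not settle
Conjecture~\ref{conj:RS}, but it misses the conjectured exponent $\eps$ only by
a factor of order $\log\log n$.

\begin{thm}\label{thm:main}
  For every sufficiently large $n$ there is an $n$-vertex bipartite graph $H$ of
  maximum degree three with
  \[
    \sr(H)\geq n^{1+1/(15\log\log n)}.
  \]
\end{thm}

The graph we construct has no isolated vertices. It can therefore be made
$3$-regular by attaching to each vertex at most two pendant copies of $K_4$ with
one edge subdivided. This multiplies the order by at most $11$, and we obtain
the following.

\begin{cor}
  There are arbitrarily large $3$-regular graphs $H$ with
  $\sr(H)\geq n^{1+1/(16\log\log n)}$, where $n=v(H)$.
\end{cor}

Our second result concerns graphs with long subdivided edges. Suppose that every
edge of a bounded degree graph is replaced by a path of length $q$, giving a
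graph on $n$ vertices. Improving on Kohayakawa, Retter and R\"odl~\cite{KRR},
Dragani\'c, Krivelevich and Nenadov proved that its size-Ramsey number is
$O(n^{1+1/q})$ for fixed $q$~\cite{DKN1}, and is linear if
$q=\Omega(\log n)$~\cite{DKN2}. Letzter, Pokrovskiy and Yepremyan~\cite{LPY}
asked how tight the former bound is. We show that an exponent of the form
$1+\Theta(1/q)$ is the truth for a related class of graphs when $q$ grows with
$n$. Call a graph $H$ \emph{$q$-loose} if every cycle of $H$ contains $q$
consecutive vertices that have degree two in $H$.

\begin{thm}\label{thm:loose}
  Let $n$ be sufficiently large and let $q$ be an integer with
  $\log\log n\leq q\leq\log n/\log\log n$. Then
  \[
    n^{1+1/(21q)}\leq\max_H\sr(H)\leq n^{1+25/q},
  \]
  where $H$ ranges over all $q$-loose bipartite graphs with $n$ vertices and
  maximum degree at most three.
\end{thm}

As far as we know, this is the first class of bounded degree graphs with
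superlinear size-Ramsey numbers for which $\log(\max_H\sr(H)/n)$ is known up to a
constant factor.

Logarithms are natural unless a base is shown, and $[D]=\{1,\dots,D\}$. We
assume everywhere that $n$ is larger than a suitable absolute constant. We have
not tried to find the best constants.

Section~\ref{sec:outline} states the key lemma and the results we quote, and
explains the argument. In Section~\ref{sec:lower} we prove
Theorem~\ref{thm:main} and the lower bound in Theorem~\ref{thm:loose}. The upper
bound is proved in Section~\ref{sec:upper}, and Section~\ref{sec:open} lists some
questions that remain.

\section{Outline of the proof}
\label{sec:outline}

The $\ell$th \emph{power} $G^\ell$ of a graph $G$ is obtained by joining any two
distinct vertices at distance at most $\ell$ in $G$. In~\cite{CJK}, powers of
bounded degree graphs are used to build Ramsey graphs. Here we use them to pass
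from graphs of logarithmic degree to graphs of degree three.

\begin{fact}\label{fact:power}
  For every graph $G$ and every $\ell\geq1$ we have
  $\Delta(G^\ell)\leq\Delta(G)^\ell$.
\end{fact}

\begin{proof}
  Let $k=\Delta(G)\geq1$. A vertex of $G^\ell$ has degree at most
  $k\sum_{i<\ell}(k-1)^i$, and the sum is at most $k^{\ell-1}$ by the binomial
  theorem.
\end{proof}

The main step is to find a graph $T$ of logarithmic degree whose copies can be
destroyed cheaply in \emph{every} graph of moderate degree.

\begin{lem}\label{lem:key}
  There is a bipartite graph $T$ without isolated vertices, with
  $v(T)\leq9n^{19/20}$ and $\Delta(T)\leq1000\log n$, that has the following
  property. Every graph $\Gamma$ with $\Delta(\Gamma)\leq n^{1/5}$ has a set of at
  most $n^{-3/20}v(\Gamma)$ vertices that meets every copy of $T$ in $\Gamma$.
\end{lem}

To obtain $H$ from $T$, we replace each vertex by a binary tree of depth about
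$\log_2\log n$ and add a long path. Then $T\subseteq H^\ell$ with
$\ell=O(\log\log n)$. Given a graph $G$ with at most $n^{1+c/\ell}$ edges, we
set aside its vertices of large degree and apply Lemma~\ref{lem:key} to the
$\ell$th power of what is left. We then colour blue all edges that meet a vertex
of large degree or the set provided by the lemma. There is no red copy of $H$ by
the lemma, and the blue graph has no large matching. This type of colouring is
taken from~\cite{RS,Ti}.

Let us now explain the proof of Lemma~\ref{lem:key}. As in Tikhomirov's
construction~\cite{Ti}, the graph $T$ is a disjoint union of many independent
random pieces. We also use his observation that a small ball in $\Gamma$ has too
few possible shapes to be well adapted to more than a few of the pieces. In his
argument the ball must contain a whole piece. A piece needs more than
$\Delta(\Gamma)$ vertices, so the ball has radius of order $\log\Delta(\Gamma)$,
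and this is what limits the bound to $n\exp(c\sqrt{\log n})$.

The new idea is to use only balls of radius two, and to let their centres move.
Each of our pieces consists of levels of sizes $1,2,4,\dots$, with random
bipartite graphs of logarithmic degree between consecutive levels. Suppose that a
piece is embedded in $\Gamma$ and that half of some level lies in the
neighbourhood of a vertex $x$. Unless the ball of radius two around $x$ happens
to be adapted to this piece, the random edges force $\Gamma$ to be dense between
that half and the next level. So half of the next level again lies in a single
neighbourhood. This cannot go on once the levels have more than
$2\Delta(\Gamma)$ vertices, so every copy of the piece contains an adapted
vertex. The density step is in the spirit of Poincar\'e inequalities for maps from
random graphs to finite metric spaces, where a double logarithm also appears
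(see Altschuler, Dodos, Tikhomirov and Tyros~\cite{ADTT}).

For the upper bound in Theorem~\ref{thm:loose} we follow the general plan
of~\cite{KRR,DKN1,DKN2}: we find a monochromatic expander, embed a forest in it,
and then join prescribed pairs of vertices by disjoint paths. Besides Chernoff's
and Cheeger's inequalities, we need three known results. The first combines the
bipartite Ramanujan graphs of Marcus, Spielman and Srivastava~\cite{MSS}, which
are iterated $2$-lifts of $K_{d,d}$, with the expander mixing lemma~\cite{AC}.
Here $e(X,Y)$ is the number of adjacent pairs $(x,y)\in X\times Y$.

\begin{thm}\label{thm:ramanujan}
  Let $d\geq3$ and $j\geq0$ be integers and let $N=2^jd$. There is a $d$-regular
  bipartite graph $G$ with $N$ vertices in each class such that, for all
  $X,Y\subseteq V(G)$,
  \[
    e(X,Y)\leq\frac dN|X||Y|+2\sqrt{d|X||Y|}.
  \]
\end{thm}

\begin{thm}[Friedman and Pippenger~\cite{FP}]\label{thm:FP}
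  Let $R$ be a graph with at least one vertex. Suppose that every
  $X\subseteq V(R)$ with $|X|\leq2t$ has at least $(k+1)|X|$ neighbours outside
  $X$. Then $R$ contains every tree with at most $t$ vertices and maximum degree
  at most $k$.
\end{thm}

\begin{thm}[Haxell~\cite{Ha}]\label{thm:haxell}
  Let $\cA_1,\dots,\cA_p$ be families of $k$-element sets. Suppose that for every
  non-empty $J\subseteq[p]$ and every set $W$ with $|W|\leq2k|J|$, some member of
  $\bigcup_{i\in J}\cA_i$ is disjoint from $W$. Then there are pairwise disjoint
  sets $A_1\in\cA_1,\dots,A_p\in\cA_p$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:lower}

We begin with Lemma~\ref{lem:key}. Put
\[
  D=\lfloor n^{1/5}\rfloor,\qquad m=\lceil n^{3/4}\rceil,\qquad
  d=\lceil72\log n\rceil,
\]
and let $L$ be the least integer with $2^{L-1}>D$.

\begin{defn}\label{def:tower}
  A \emph{tower} is a graph whose vertex set is partitioned into \emph{levels}
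  $V_0,\dots,V_L$ with $|V_j|=2^j$, such that every edge joins two consecutive
  levels and, for $0\leq j<L$, every vertex of $V_{j+1}$ has a neighbour in $V_j$.
\end{defn}

A tower is connected and bipartite, and has fewer than $2^{L+1}\leq8D$ vertices.
The next definition says what it means for a ball to be adapted to a tower. The
set $[D]$ stands for the neighbourhood of the centre, and $\cF$ records how other
neighbourhoods meet it.

\begin{defn}\label{def:escape}
  A \emph{pattern} is a non-empty family $\cF$ of at most $D^2+1$ subsets of
  $[D]$. Let $1\leq j<L$. A tower $Q$ \emph{escapes $\cF$ at level $j$} if there
  are
  \begin{itemize}
  \item a set $A\subseteq V_j$ with $|A|\geq|V_j|/2$ and a map
    $\phi\colon A\to[D]$, and
  \item a set $B\subseteq V_{j+1}$ with $|B|\geq|V_{j+1}|/4$ and sets
    $S_v\in\cF$ for $v\in B$,
  \end{itemize}
  such that every $v\in B$ satisfies
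  \begin{equation}\label{eq:escape}
    |\phi^{-1}(S_v)|\leq\tfrac23|A|
    \qquad\text{and}\qquad
    N_Q(v)\cap A\subseteq\phi^{-1}(S_v).
  \end{equation}
  We say that $Q$ \emph{escapes} $\cF$ if it does so at some level.
\end{defn}

Our first lemma provides many towers, few of which escape any given pattern.

\begin{lem}\label{lem:towers}
  There are towers $Q_1,\dots,Q_m$ of maximum degree at most $1000\log n$ such
  that, for every pattern $\cF$, fewer than $D^3$ of them escape $\cF$.
\end{lem}

\begin{proof}
  Define a random tower $Q$ as follows. For $0\leq j<L$, each vertex of $V_{j+1}$
  picks $d$ vertices of $V_j$ uniformly at random, with repetitions allowed, and
  is joined to the vertices it picks. All choices are independent. Let
  $Q_1,\dots,Q_m$ be independent copies of $Q$.

  The number of times that a given vertex outside $V_L$ is picked is binomial with
  mean $2d$. It is therefore at least $12d$ with probability at most
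  $(e/6)^{12d}\leq n^{-3}$. There are at most $8Dm\leq n$ vertices in all. Hence,
  with probability $1-o(1)$, every $Q_i$ has maximum degree at most
  $13d\leq1000\log n$.

  Fix a pattern $\cF$ and a level $1\leq j<L$, and write $k=2^j$. There are at
  most $(D+1)^k$ choices for $A$ and $\phi$. There are at most
  $(D^2+2)^{2k}\leq(D+1)^{4k}$ choices for $B$ and the sets $S_v$. Fix one such
  choice for which the first condition in~\eqref{eq:escape} holds for all
  $v\in B$. The second condition requires all $d$ picks of $v$ to avoid the set
  $A\setminus\phi^{-1}(S_v)$, which has at least $|A|/3\geq k/6$ elements. As
  $|B|\geq k/2$, this happens for all $v\in B$ with probability at most
  $(5/6)^{dk/2}\leq e^{-dk/12}\leq n^{-6k}$. So $Q$ escapes $\cF$ at level $j$
  with probability at most
  \[
    (D+1)^{5k}n^{-6k}\leq n^{-k}.
  \]
  Summing over $j\geq1$, we see that $Q$ escapes $\cF$ with probability at most
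  $2n^{-2}$.

  The number of patterns is at most $2^{D(D^2+1)}\leq4^{D^3}$. By independence,
  the probability that some pattern is escaped by at least $D^3$ of the towers is
  at most
  \[
    4^{D^3}\binom m{D^3}\big(2n^{-2}\big)^{D^3}\leq(8/n)^{D^3}=o(1).
  \]
  Thus both properties hold with positive probability.
\end{proof}

Now let $\Gamma$ be any graph with $\Delta(\Gamma)\leq D$. For each
$x\in V(\Gamma)$ fix an injection $\iota_x\colon N_\Gamma(x)\to[D]$ and put
\[
  \cF_x=\big\{\iota_x\big(N_\Gamma(x)\cap N_\Gamma(y)\big)\colon
  y\in V(\Gamma)\big\}.
\]
At most $D^2$ vertices $y$ have a neighbour in $N_\Gamma(x)$, and all other
vertices contribute the empty set. Hence $\cF_x$ is a pattern. The following
lemma is deterministic.

\begin{lem}\label{lem:centre}
  Let $Q$ be a tower. Every copy of $Q$ in $\Gamma$ contains a vertex $x$ such
  that $Q$ escapes $\cF_x$.
\end{lem}

\begin{proof}
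  Identify $Q$ with the given copy, and suppose that there is no such vertex. We
  show by induction that for every $1\leq j\leq L$ there is a vertex $x_j\in V(Q)$
  with
  \begin{equation}\label{eq:centre}
    |N_\Gamma(x_j)\cap V_j|\geq|V_j|/2.
  \end{equation}
  For $j=1$ we take the only vertex of $V_0$.

  Let $1\leq j<L$ and suppose that $x=x_j$ has been found. Put
  $A=N_\Gamma(x)\cap V_j$ and let $\phi$ be the restriction of $\iota_x$ to $A$.
  For $v\in V_{j+1}$ let
  $S_v=\iota_x(N_\Gamma(x)\cap N_\Gamma(v))\in\cF_x$. Then
  \[
    \phi^{-1}(S_v)=N_\Gamma(v)\cap A\supseteq N_Q(v)\cap A.
  \]
  So~\eqref{eq:escape} holds for every vertex of
  \[
    B=\big\{v\in V_{j+1}\colon|N_\Gamma(v)\cap A|\leq\tfrac23|A|\big\}.
  \]
  Since $Q$ does not escape $\cF_x$, we have $|B|<|V_{j+1}|/4$. The number of
  edges of $\Gamma$ between $A$ and $V_{j+1}$ is therefore at least
  \[
    \tfrac34|V_{j+1}|\cdot\tfrac23|A|=\tfrac12|A||V_{j+1}|.
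  \]
  Hence some vertex of $A$ is adjacent in $\Gamma$ to at least half of $V_{j+1}$,
  and we take it as $x_{j+1}$.

  For $j=L$, inequality~\eqref{eq:centre} says that $x_L$ has at least
  $2^{L-1}>D$ neighbours in $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  Let $T$ be the disjoint union of the towers $Q_1,\dots,Q_m$ given by
  Lemma~\ref{lem:towers}. Then $v(T)\leq8Dm\leq9n^{19/20}$, and $T$ is bipartite,
  has no isolated vertices and has the required maximum degree. Given $\Gamma$
  with $\Delta(\Gamma)\leq n^{1/5}$, put
  \[
    X_i=\{x\in V(\Gamma)\colon Q_i\text{ escapes }\cF_x\}\qquad(1\leq i\leq m).
  \]
  By Lemma~\ref{lem:towers}, each vertex lies in fewer than $D^3$ of these sets.
  So for some $i$ we have
  \[
    |X_i|\leq\frac{D^3}mv(\Gamma)\leq n^{-3/20}v(\Gamma).
  \]
  By Lemma~\ref{lem:centre}, the set $X_i$ meets every copy of $Q_i$, and hence
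  every copy of $T$.
\end{proof}

From now on $T$ denotes the graph of Lemma~\ref{lem:key}. We next show that
containing $T$ in a small power forces a large size-Ramsey number.

\begin{lem}\label{lem:colour}
  Let $\ell\geq3$ be an integer. Suppose that $H^\ell$ contains a copy of $T$ and
  that $H$ has a matching with at least $n/5$ edges. Then
  \[
    \sr(H)>\tfrac1{16}\,n^{1+1/(5\ell)}.
  \]
\end{lem}

\begin{proof}
  Put $K=n^{1/(5\ell)}\leq n^{1/15}$ and let $G$ be a graph with
  $e(G)\leq Kn/16$. We must show that $G\not\to H$.

  Let $W$ be the set of vertices of degree greater than $K$, so that
  $|W|\leq2e(G)/K\leq n/8$. Let $G_0$ be obtained from $G-W$ by deleting its
  isolated vertices, and put $\Gamma=G_0^\ell$. Then $v(\Gamma)\leq2e(G)\leq Kn/8$.
  By Fact~\ref{fact:power} we have $\Delta(\Gamma)\leq K^\ell=n^{1/5}$. So
  Lemma~\ref{lem:key} gives a set $X\subseteq V(\Gamma)$ that meets every copy of
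  $T$ in $\Gamma$ and has size
  \[
    |X|\leq n^{-3/20}\cdot Kn/8\leq n^{11/12}\leq n/16.
  \]
  Colour an edge of $G$ blue if it meets $W\cup X$, and red otherwise.

  A blue matching has at most $|W|+|X|\leq3n/16<n/5$ edges, so there is no blue
  copy of $H$. Suppose that there is a red copy of $H$. All its edges lie in
  $G_0-X$. Since $T\subseteq H^\ell$ and $T$ has no isolated vertices, it follows
  that $(G_0-X)^\ell$ contains a copy of $T$. But
  $(G_0-X)^\ell\subseteq\Gamma-X$, which contradicts the choice of $X$.
\end{proof}

It remains to build $H$. The same construction serves for every maximum degree
and for loose graphs.

\begin{lem}\label{lem:construct}
  Let $3\leq\Delta\leq\log n$ and $0\leq q\leq\log n$ be integers, and let $h$ be
  the least integer with $(\Delta-1)^h\geq1000\log n$. There is an $n$-vertex
  $q$-loose bipartite graph $H$ of maximum degree $\Delta$, without isolated
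  vertices, such that
  \[
    \sr(H)>\tfrac1{16}\,n^{1+1/(5\ell)},\qquad\text{where }\ell=2h+q+1.
  \]
\end{lem}

\begin{proof}
  For each $u\in V(T)$ take a complete $(\Delta-1)$-ary tree of depth $h$ with
  root $u$, these trees being disjoint. For each edge $uv$ of $T$, join a leaf of
  the tree of $u$ to a leaf of the tree of $v$ by a path with $q$ new internal
  vertices. As $(\Delta-1)^h\geq\Delta(T)$, we can do so using each leaf at most
  once. Call the resulting graph $T'$.

  Since $h\geq2$, the graph $T'$ has maximum degree $\Delta$. Roots that are
  adjacent in $T$ are at distance at most $\ell$ in $T'$, so
  $T\subseteq(T')^\ell$. A cycle of $T'$ consists of some joining paths, at least
  one, together with paths between two leaves of the same tree. So $T'$ is
  $q$-loose. The number of joining paths on the cycle is even because $T$ is
  bipartite, and a path between two leaves of the same tree has even length. So
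  $T'$ is bipartite.

  Each tree has at most $2(\Delta-1)^h\leq2000\log^2n$ vertices, and the joining
  paths have $q\,e(T)\leq500v(T)\log^2n$ internal vertices in total. Hence
  $v(T')\leq2500v(T)\log^2n\leq n/2$. Let $H$ be the disjoint union of $T'$ and a
  path on $n-v(T')$ vertices. The path contains a matching with at least $n/5$
  edges, so Lemma~\ref{lem:colour} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the lower bound in
  Theorem~\ref{thm:loose}]
  We apply Lemma~\ref{lem:construct} with $\Delta=3$. Then
  $h\leq\log_2\log n+11$, and since $2/\log2<2.9$ we have
  \begin{equation}\label{eq:h}
    2h+1\leq2.9\log\log n.
  \end{equation}
  For $q=0$ this gives $5\ell\leq14.5\log\log n$, and so
  \[
    \sr(H)>\tfrac1{16}\,n^{1+1/(14.5\log\log n)}\geq n^{1+1/(15\log\log n)}.
  \]
  If $\log\log n\leq q\leq\log n/\log\log n$, then $\ell\leq4q$ and
  $n^{1/q}\geq\log n$. Therefore
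  \[
    \sr(H)>\tfrac1{16}\,n^{1+1/(20q)}\geq n^{1+1/(21q)}.\qedhere
  \]
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:loose}}
\label{sec:upper}

The notation of this section is independent of that of
Section~\ref{sec:lower}. Let $q$ be as in Theorem~\ref{thm:loose}, and let $H$ be
a $q$-loose bipartite graph with $n$ vertices and maximum degree at most three.
Put $d=\lceil n^{12/q}\rceil$ and choose $N=2^jd$ with $dn\leq N<2dn$. The bounds
on $q$ give
\begin{equation}\label{eq:params}
  d\geq\log^{12}n\geq q^{12}\qquad\text{and}\qquad N\leq n^{4/3}.
\end{equation}
Let $G$ be the graph given by Theorem~\ref{thm:ramanujan}. It has
$dN\leq8n^{1+24/q}\leq n^{1+25/q}$ edges, so it is enough to prove that
$G\to H$. We shall use the pseudo-randomness of $G$ only through the following
claim.

\begin{claim}\label{cl:expand}
  Let $\alpha>0$ and let $X,S\subseteq V(G)$ with $X\neq\emptyset$. If every vertex
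  of $X$ has at least $\alpha d$ neighbours in $S$, then
  \[
    |S|\geq\min\{\alpha N/2,\ \alpha^2d|X|/16\}.
  \]
\end{claim}

\begin{proof}
  We have $\alpha d|X|\leq d|X||S|/N+2\sqrt{d|X||S|}$. If $|S|<\alpha N/2$, this
  gives $\alpha d|X|/2\leq2\sqrt{d|X||S|}$, and so $|S|\geq\alpha^2d|X|/16$.
\end{proof}

Colour the edges of $G$ red and blue. We may assume that at least $dN/2$ edges
are red.

\begin{claim}\label{cl:red}
  There is a red subgraph $R$ of $G$, with vertex set $U$ say, such that
  $|U|\geq N/32$, every vertex of $R$ has degree at least $d/16$, and
  $e_R(X,U\setminus X)\geq d|X|/512$ for every $X\subseteq U$ with
  $|X|\leq|U|/2$.
\end{claim}

\begin{proof}
  Let $\psi(u)=\frac d{16}u(1+u/N)$. Let $U$ be a minimal non-empty set that spans
  at least $\psi(|U|)$ red edges. Such a set exists because
  $\psi(2N)=3dN/8$, and it has at least two vertices. Let $R$ be the red graph
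  induced on $U$. By minimality, every vertex of $R$ has degree at least
  $\psi(|U|)-\psi(|U|-1)\geq d/16$. Claim~\ref{cl:expand} with $X=S=U$ and
  $\alpha=1/16$ then gives $|U|\geq N/32$. Finally, if $1\leq|X|\leq|U|/2$, then
  minimality gives
  \[
    e_R(X,U\setminus X)\geq\psi(|U|)-\psi(|X|)-\psi(|U\setminus X|)
    =\frac{d|X||U\setminus X|}{8N}\geq\frac{d|X|}{512}.\qedhere
  \]
\end{proof}

Large sets in $R$ are joined by paths of any prescribed length in the range we
need.

\begin{claim}\label{cl:walk}
  Let $X,Y\subseteq U$ have at least $N/1000$ vertices each, and suppose that each
  of them lies within one vertex class of $G$. Let $b$ be an integer with
  $q/4\leq b\leq q$ that is even if $X$ and $Y$ lie in the same class and odd
  otherwise. Let $Z\subseteq U$ with $|Z|\leq8N/d^{1/3}$. Then $R-Z$ contains a
  path of length $b$ from $X$ to $Y$.
\end{claim}

\begin{proof}
  Let $\pi$ be the stationary distribution of the simple random walk on $R$, and
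  let $w_0,\dots,w_b$ be such a walk with $w_0$ chosen according to $\pi$. All
  degrees in $R$ lie between $d/16$ and $d$, and $N/32\leq|U|\leq2N$. Hence
  \[
    \frac1{32N}\leq\pi(v)\leq\frac{512}N\qquad\text{for all }v\in U.
  \]
  By Claim~\ref{cl:red}, the walk has conductance $\Phi\geq2^{-9}$. Cheeger's
  inequality~\cite{SJ} states that the second largest eigenvalue of its
  transition matrix is at most $1-\Phi^2/2\leq1-2^{-19}$. As $R$ is connected and
  bipartite, the eigenvalues $1$ and $-1$ are simple, and all other eigenvalues
  have absolute value at most $1-2^{-19}$. By our assumption on the parity of $b$,
  the eigenvalues $1$ and $-1$ each contribute $\pi(X)\pi(Y)$ to the probability
  that $w_0\in X$ and $w_b\in Y$. This probability is therefore at least
  \[
    2\pi(X)\pi(Y)-(1-2^{-19})^b\geq32000^{-2},
  \]
  where we used that $b\geq(\log\log n)/4$ is large.

  The walk visits $Z$ with probability at most $512(b+1)|Z|/N$, and it repeats a
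  vertex with probability at most $16b^2/d$. Both bounds are $o(1)$
  by~\eqref{eq:params}. So with positive probability the walk is a path as
  required.
\end{proof}

We now split $H$ into a forest and some paths. As long as a cycle remains, choose
$q$ consecutive vertices on it that have degree two in $H$, and delete all of
them except the first and the last. These two vertices then have degree one, so
they lie on no remaining cycle. The process ends with a forest $F$ and pairwise
vertex-disjoint paths $P_1,\dots,P_p$ on $q$ vertices each, such that
$H=F\cup P_1\cup\dots\cup P_p$ and each $P_i$ meets $F$ exactly in its two ends.
Note that $pq\leq n$. Fix a bipartition of $H$.

\begin{claim}\label{cl:forest}
  There is an embedding of $F$ in $R$, with image $Z_0$ say, that maps the two
  classes of $H$ into different classes of $G$ and is such that every vertex of
  $R$ has at least $d/32$ neighbours in $R-Z_0$.
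\end{claim}

\begin{proof}
  Put each vertex of $U$ into a set $A$ independently with probability $1/64$. By
  Chernoff's inequality and~\eqref{eq:params}, there is an outcome in which every
  vertex of $R$ has between a $1/128$ and a $1/32$ fraction of its neighbours in
  $A$. In particular, every vertex of $R$ has at least $2^{-11}d$ neighbours in
  $A$ and at least $d/32$ neighbours in $U\setminus A$. By Claim~\ref{cl:expand},
  every $X\subseteq A$ with $1\leq|X|\leq4n$ has at least
  \[
    \min\{2^{-12}N,\ 2^{-26}d|X|\}\geq7|X|
  \]
  neighbours in $R[A]$, and at least $6|X|$ of them lie outside $X$. By
  Theorem~\ref{thm:FP}, the graph $R[A]$ contains every tree with at most $2n$
  vertices and maximum degree at most five.

  Choose one vertex in each component of $F$ and list these vertices in some
  order. Join consecutive ones by an edge if they lie in different classes of $H$,
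  and by a path of length two through a new vertex otherwise. The result is a tree
  with at most $2n$ vertices and maximum degree at most five, whose bipartition
  agrees with that of $H$ on $V(F)$. Embed it in $R[A]$ and restrict the embedding
  to $F$.
\end{proof}

Let $x_i,y_i\in Z_0$ be the images of the ends of $P_i$. They lie in the same
class of $G$ if and only if $q-1$ is even. Let $\cA_i$ consist of the sets of
internal vertices of those paths of length $q-1$ from $x_i$ to $y_i$ in $R$ that
have no internal vertex in $Z_0$. To complete a red copy of $H$, we need pairwise
disjoint members of $\cA_1,\dots,\cA_p$. By Theorem~\ref{thm:haxell}, the next
claim provides them and so finishes the proof.

\begin{claim}
  Let $J\subseteq[p]$ be non-empty and let $W\subseteq U\setminus Z_0$ with
  $|W|\leq2q|J|$. Then some member of $\bigcup_{i\in J}\cA_i$ is disjoint from $W$.
\end{claim}

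\begin{proof}
  Start with $W'=W$. As long as some vertex of $U\setminus W'$ has at least $d/64$
  red neighbours in $W'$, add one such vertex to $W'$. We show that fewer than
  $|J|$ vertices are added. Otherwise, consider the moment at which the set $X$ of
  added vertices has size $|J|$. Claim~\ref{cl:expand} with $S=W'$ gives
  \[
    (2q+1)|J|\geq|W'|\geq\min\{N/128,\ 2^{-16}d|J|\}.
  \]
  This is impossible, since $(2q+1)|J|\leq3n\leq3N/d$ and $d\geq q^{12}$.

  So the final set $W'$ has at most $3n$ vertices. Moreover, the pairs
  $\{x_i,y_i\}$ are disjoint from one another and from $W$, so there is $i\in J$
  with $x_i,y_i\notin W'$. Put $U^*=U\setminus(W'\cup Z_0)$. By
  Claim~\ref{cl:forest} and the definition of $W'$,
  \begin{equation}\label{eq:mindeg}
    \text{every vertex of $U\setminus W'$ has at least $d/64$ red neighbours
    in $U^*$.}
  \end{equation}

  Let $g=\lceil d^{1/3}\rceil$ and let $a$ be the largest integer with
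  $g^a\leq N$. Since $g\geq n^{4/q}$ and $N\leq n^{4/3}$, we have $a\leq q/3$. Put
  $t_j=g^j$ for $0\leq j<a$, and put $t_a=\lceil N/1000\rceil$. Then
  $N/g^2<t_{a-1}\leq N/g$. As $d$ is large, it follows that for all $0\leq j<a$,
  \begin{equation}\label{eq:layers}
    t_j\leq t_{j+1}\qquad\text{and}\qquad
    6t_{j+1}\leq\min\{N/128,\ 2^{-16}dt_j\}.
  \end{equation}

  Let $X_0=\{x_i\}$ and $Y_0=\{y_i\}$. We choose pairwise disjoint sets
  $X_1,Y_1,\dots,X_a,Y_a\subseteq U^*$, in this order, with $|X_j|=|Y_j|=t_j$. We
  require that every vertex of $X_{j+1}$ has a red neighbour in $X_j$, and that
  every vertex of $Y_{j+1}$ has a red neighbour in $Y_j$. This can be done.
  Indeed, by~\eqref{eq:mindeg}, Claim~\ref{cl:expand} and~\eqref{eq:layers}, each of
  $X_j$ and $Y_j$ has at least $6t_{j+1}$ red neighbours in $U^*$. On the other
  hand, when we come to choose $X_{j+1}$ or $Y_{j+1}$, at most
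  $4t_j+t_{j+1}\leq5t_{j+1}$ vertices have been used.

  Finally, put
  \[
    Z=Z_0\cup W'\cup\bigcup_{j<a}(X_j\cup Y_j)
    \qquad\text{and}\qquad b=q-1-2a.
  \]
  Then $|Z|\leq4n+4N/g\leq8N/d^{1/3}$ and $q/4\leq b\leq q$. Each of $X_a$ and
  $Y_a$ lies within one class of $G$. These classes coincide if and only if $x_i$
  and $y_i$ lie in the same class, that is, if and only if $b$ is even. By
  Claim~\ref{cl:walk}, there is a path of length $b$ from $X_a$ to $Y_a$ in $R-Z$.
  Extend it at one end through $X_{a-1},\dots,X_0$ and at the other end through
  $Y_{a-1},\dots,Y_0$. These sets are pairwise disjoint and contained in $Z$, so we
  obtain a path of length $q-1$ from $x_i$ to $y_i$. Its internal vertices lie in
  $U^*$, and hence they form a member of $\cA_i$ that is disjoint from $W$.
\end{proof}

\section{Open questions}
\label{sec:open}

The lower bound in Conjecture~\ref{conj:RS} remains open. Our argument loses the
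factor $\log\log n$ at a single point, where vertices of logarithmic degree are
replaced by trees. Accordingly, Lemma~\ref{lem:construct} gives
$\sr(H)\geq n^{1+c\log\Delta/\log\log n}$ for some graphs of maximum degree
$\Delta$, whenever $3\leq\Delta\leq\log n$, where $c>0$ is an absolute constant.
By Lemma~\ref{lem:colour}, a positive answer to the following question would prove
the conjecture.

\begin{ques}
  Does Lemma~\ref{lem:key} hold for a graph $T$ of bounded maximum degree, possibly
  with other constant exponents in $(0,1)$ in place of $19/20$, $1/5$ and $3/20$?
\end{ques}

Theorem~\ref{thm:loose} shows that a proof of the conjecture cannot use bipartite
graphs of maximum degree three that are $\lceil\log\log n\rceil$-loose. It would be
interesting to know whether that theorem extends to smaller values of $q$.

For subdivisions in the usual sense we come within a factor $\log\log n$ of the
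expected exponent. Take the graph $T'$ from the proof of
Lemma~\ref{lem:construct} with $\Delta=3$ and $q=0$. Given $1\leq p\leq\log n$, add a
disjoint path with $\lceil n/(2p)\rceil$ edges, and then replace every edge by a
path of length $p$. The resulting graph $H$ has at most $n$ vertices and a matching
with at least $n/5$ edges, and $T\subseteq H^{p(2h+1)}$. By
Lemma~\ref{lem:colour} and~\eqref{eq:h},
\[
  \sr(H)>\tfrac1{16}\,n^{1+1/(15p\log\log n)}.
\]
Thus the linear bound of~\cite{DKN2}, valid for $p=\Omega(\log n)$, fails whenever
$p=o(\log n/\log\log n)$.

\begin{ques}
  Are there graphs of bounded degree whose subdivisions, with $n$ vertices and paths
  of length $p$, have superlinear size-Ramsey number for every $p=o(\log n)$?
\end{ques}

Finally, our graphs, like those of~\cite{RS,Ti}, are built from many small pieces.
Our method says nothing about typical graphs of bounded degree.

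\begin{ques}
  Is the size-Ramsey number of a random $3$-regular graph on $n$ vertices
  superlinear with high probability?
\end{ques}

\end{document}
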